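\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\dv}{\underline{\dim}\,}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\RPP}{RPP}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Heaps, Extremal Weight Crystals, and\\ Families of Preprojective Algebra Modules}
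\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be any integral weight of a symmetric Kac--Moody algebra. We attach to $\lambda$ a family of modules over the preprojective algebra, and prove that the irreducible components of its universal quiver Grassmannian form the crystal of $U_q^-v_\lambda$, where $v_\lambda$ generates Kashiwara's extremal weight module. A direct limit gives the whole extremal weight crystal $B(\lambda)$. For every minuscule Weyl group element, we obtain a crystal isomorphism between reverse plane partitions on its heap and components of a universal quiver Grassmannian. This extends a theorem of Dranowski, Elek, Kamnitzer and Morton-Ferguson on dominant minuscule elements of finite type $ADE$. Their single module can replace the family throughout the Tits cone, but not in general. Folding carries both isomorphisms to all symmetrizable types.
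\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\fg$ be a Kac--Moody algebra with symmetric Cartan matrix $(c_{ij})_{i,j\in I}$, and let $\Pi$ be its preprojective algebra. When $\lambda$ is dominant, Saito \cite{Sai} realized the crystal $B(\lambda)$ on the irreducible components of the cores of Nakajima's quiver varieties. These cores are quiver Grassmannians of an injective $\Pi$-module \cite{ST}. The construction restricts to Demazure crystals \cite{Sav06}, and torus actions turn it into many combinatorial models \cite{SamT}.

Kashiwara \cite{Ka94} defined a module $V(\lambda)$ and a crystal $B(\lambda)$ for \emph{every} integral weight. If neither $\lambda$ nor $-\lambda$ lies in the Tits cone, these are not highest or lowest weight objects, and $B(\lambda)$ may be disconnected. In affine type, the structure of $B(\lambda)$ is known \cite{BN}, and there is a path model in the untwisted case \cite{INS}. There are also approaches to $V(\lambda)$ through $K$-theory in affine type \cite{Nak} and through categorified quantum groups \cite{Lee}. We know of no published realization of these crystals by irreducible components.

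\subsection{Dominant minuscule heaps}

Let $w$ be a $\lambda$-minuscule Weyl group element and let $H$ be its heap, a poset whose elements are pictured as beads on runners indexed by $I$ (see section~\ref{sec:rpp}). The \textbf{reverse plane partitions} of height $n$ are the order-reversing maps $H\to\{0,\dots,n\}$. They form a crystal $\RPP(H,n)$.

Dranowski, Elek, Kamnitzer and Morton-Ferguson built a $\Pi$-module $\C H$ with basis $H$. To a submodule $N\subset \C H^{\oplus n}$ they assigned an array $\Phi_N$ on $H$, made from the Jordan types of the operators that shift beads down their runners. Write $\Gr(M)$ for the variety of submodules of $M$, and $\Phi_Z$ for the general value of $\Phi_N$ on a component $Z$.

\begin{theorem}[\cite{DEKM}]\label{thm:old}
Suppose that $\fg$ has finite type $ADE$ and that $\lambda$ is dominant. Then $Z\mapsto\Phi_Z$ is a crystal isomorphism $\Irr\Gr(\C H^{\oplus n})\cong\RPP(H,n)$.
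\end{theorem}

Karp and Thomas observed that $\Phi_N$ records the socle filtration of $N$, and counted points of its level sets in type $A$ \cite{KT}. Reverse plane partitions on heaps have since been applied to cactus groups \cite{BEH} and to Kirillov--Reshetikhin crystals \cite{JS}. We will remove both hypotheses of Theorem~\ref{thm:old}, and then dispense with the minuscule element as well.

\subsection{Arbitrary minuscule heaps}

Now let $\fg$ and $\lambda$ be arbitrary, and keep $w$ $\lambda$-minuscule. Theorem~\ref{thm:old} is false in this generality, already in type $\widehat A_2$ (Example~\ref{ex:affine}). The remedy is to let the module vary. A module \textbf{of shape $H$ and height $n$} has a copy of $\C^n$ for each bead, its arrows point downward in $H$, and each covering relation is realized by an isomorphism. These modules form an irreducible variety $X(H,n)$. Put
\[
\cG(H,n)=\{(M,N): M\in X(H,n),\ N\in\Gr(M)\}.
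\]
Let $\Phi_N(x)$ be the dimension of the space of leading terms of $N$ at the bead $x$. For $M=\C H^{\oplus n}$ this is the array above.

\begin{theorem}\label{thm:heap}
For every minuscule $w$ and every $n\ge1$, the map $Z\mapsto\Phi_Z$ is a crystal isomorphism $\Irr\cG(H,n)\cong\RPP(H,n)$. This crystal embeds in $B(n\lambda)$.
\end{theorem}

The quadratic form $q(\beta)=\frac12(\beta,\beta)$ tells us how much of the family is needed. For an order ideal $\phi\subset H$, let $\beta_\phi$ be the sum of the simple roots labelling its beads, and put $q(\phi)=q(\beta_\phi)$.

\begin{theorem}\label{thm:single}
\leavevmode
\begin{enumerate}
\item Suppose that $q(\phi)>0$ for all nonempty order ideals $\phi$. This holds whenever $\lambda$ or $-\lambda$ lies in the Tits cone. Then all points of $X(H,1)$ are isomorphic to one module $\C H$, and $Z\mapsto\Phi_Z$ is a crystal isomorphism $\Irr\Gr(\C H^{\oplus n})\cong\RPP(H,n)$.
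\item Every component of $\cG(H,n)$ dominates $X(H,n)$, for all $n$, if and only if $q(\phi)\ge0$ for all order ideals $\phi$.
\end{enumerate}
\end{theorem}

Part 1 contains Theorem~\ref{thm:old}. It also covers all minuscule elements of finite type $ADE$, and all dominant minuscule elements of symmetric Kac--Moody type. Unlike the argument of \cite{DEKM}, the proof uses no classification of heaps.

\subsection{From submodules to extremal weight crystals}

Let $\lambda$ be any integral weight. Let $\lambda^+,\lambda^-\in\N^I$ be the positive and negative parts of its coordinate vector, and let $T(\lambda^\pm)$ be the corresponding injective modules. We consider kernels of morphisms
\[
p:T(\lambda^+)\longrightarrow T(\lambda^-).
\]
Such a kernel can be reflected at a vertex, by removing or adding socle. We call it \textbf{extremal} if all its iterated reflections have the smallest socle that their weights allow (Definition~\ref{def:ext}). Put
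\[
\cG(\lambda)=\{(p,N):\ker p\text{ is extremal},\ N\subset\ker p\text{ a finite-dimensional submodule}\}.
\]
For dominant $\lambda$, this is just $\Gr(T(\lambda))$. The array $\Phi_N$ now lists the dimensions of the layers of a refined socle series of $N$. The set $\Irr\cG(\lambda)$ is a crystal, in which $f_i$ enlarges a general $N$ by one dimension at the vertex $i$.

Let $B^-(\lambda)\subset B(\lambda)$ be the crystal of $U_q^-v_\lambda$. We write its elements as arrays by means of string data (section~\ref{sec:string}). Our main result is the following.

\begin{theorem}\label{thm:main}
For every symmetric Kac--Moody algebra and every integral weight $\lambda$, the map $Z\mapsto\Phi_Z$ is a crystal isomorphism
\[
\Irr\cG(\lambda)\cong B^-(\lambda).
\]
For the weights $\lambda^k\in W\lambda$ of Lemma~\ref{lem:limit}, taking preimages of submodules under reflection gives embeddings $\Irr\cG(\lambda^{k-1})\to\Irr\cG(\lambda^k)$, whose direct limit is $B(\lambda)$.
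\end{theorem}

Theorem~\ref{thm:fold} extends Theorems~\ref{thm:heap} and~\ref{thm:main} to all symmetrizable types.

Here is the idea of the proof. Membership in $B(\lambda)$ is tested by a Weyl group action on the crystal of the modified quantum group, and we match this action with the reflection of modules. The difficulty is that the action leaves the part of the crystal which submodules can see. But both the crystal test and the module test are unaffected by lowering operators, and enough lowering brings any one reflection back into view.

Several tools are borrowed. We rely throughout on Kashiwara--Saito \cite{KS}, and refined socle series come from Geiss--Leclerc--Schr\"oer \cite{GLS}. Universal Grassmannians, and the use of a general homomorphism in section~\ref{sec:single}, follow Schofield \cite{Sch}. Spaces of presentations were studied by Derksen--Fei \cite{DF}, and our reflections are a variant of the functors of Baumann--Kamnitzer \cite{BK}.

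\subsection{Future directions}

For general $\lambda$, we do not determine which components of $\cG(\lambda)$ meet the Grassmannian of a general kernel. Example~\ref{ex:wild} shows that not all of them do. It would also be interesting to compare $\Irr\cG(\lambda)$ directly with the categorical constructions of \cite{Lee}.

\section{Crystals and preprojective algebra modules}

For a weight $\lambda$, write $\lambda_i=\langle\alpha_i^\vee,\lambda\rangle=(\alpha_i,\lambda)$. Dimension vectors are regarded as sums of simple roots. A subset of a crystal is made into a crystal by restricting $\wt,\varepsilon_i,\varphi_i$, and letting $e_i,f_i$ act by zero when they would leave the subset.

\subsection{Modules}

Let $\Pi$ be the preprojective algebra over $\C$ of a quiver with $-c_{ij}$ edges between distinct vertices $i$ and $j$. All our modules are unions of finite-dimensional nilpotent submodules. Write $S_i$ for the simple module at $i$. For a module $M$, put $\widetilde M_i=\bigoplus_{j\ne i}M_j^{\oplus -c_{ij}}$. The arrows at $i$, with the usual signs, form a complex
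\[
M_i\xrightarrow{\ \mathrm{out}\ }\widetilde M_i\xrightarrow{\ \mathrm{in}\ }M_i .
\]
Its cohomology groups are $\soc_iM$, $\Ext^1(S_i,M)$ and $\tp_iM$.

Let $T(i)$ be the injective hull of $S_i$, which is the graded dual of an indecomposable projective right module \cite{ST}. For $\xi\in\N^I$, put $T(\xi)=\bigoplus_iT(i)^{\oplus\xi_i}$. Then
\begin{equation}\label{eq:hom}
\Hom_\Pi(M,T(\xi))=\bigoplus_i\Hom_\C(M_i,\C^{\xi_i}).
\end{equation}
For a finite-dimensional submodule $N\subset T(\xi)$, the long exact sequence of the above complexes gives
\begin{equation}\label{eq:soc}
\dim\soc_i(T(\xi)/N)=\xi_i-(\alpha_i,\dv N)+\dim\tp_iN.
\end{equation}

The variety $\Lambda(\beta)$ of nilpotent modules of dimension vector $\beta$ has pure dimension $\dim GL(\beta)-q(\beta)$ \cite{Lu91}. Kashiwara and Saito \cite[\S5]{KS} label its components $\Lambda_b$ by the elements $b\in B(\infty)$ of weight $-\beta$, with the following properties.
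\begin{itemize}
\item[(KS1)] The minimum of $\dim\tp_i$ on $\Lambda_b$ is $\varepsilon_i(b)$. If $\varepsilon_i(b)=0$ and $\dim\tp_iN=a$, then $N\in\Lambda_{f_i^ab}$ if and only if $\ker(N\to\tp_iN)\in\Lambda_b$.
\item[(KS2)] The minimum of $\dim\soc_i$ on $\Lambda_b$ is $\varepsilon^*_i(b)$. If $\varepsilon^*_i(b)=0$ and $\dim\soc_iN=a$, then $N\in\Lambda_{f_i^{*a}b}$ if and only if $N/\soc_iN\in\Lambda_b$.
\end{itemize}
Here $*$ is Kashiwara's involution and $f_i^*=*f_i*$.

\subsection{Socle series and string data}\label{sec:string}

Fix a sequence $\bi=(i_1,i_2,\dots)$ containing each vertex infinitely often. The \textbf{socle series} of $N$ is defined by $N^0=0$ and $N^k/N^{k-1}=\soc_{i_k}(N/N^{k-1})$. Put
\[
\Phi_N(k)=\dim N^k/N^{k-1}.
\]
If $N\subset M$, then $N^k=N\cap M^k$.

Let $\Phi:\{1,2,\dots\}\to\N$ have finite support, and put $\beta=\sum_k\Phi(k)\alpha_{i_k}$. Fix an $I$-graded space with a flag whose $k$th quotient has dimension vector $\Phi(k)\alpha_{i_k}$. Let $G(\Phi)\subset GL(\beta)$ be the stabilizer of the flag, and let $S(\Phi)$ be the variety of module structures having this flag as socle series.

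\begin{lemma}\label{lem:strata}
If $S(\Phi)$ is nonempty, it is irreducible of dimension $\dim G(\Phi)-q(\beta)$, and the closure of $\{N:\Phi_N=\Phi\}$ is a component of $\Lambda(\beta)$.
\end{lemma}

\begin{proof}
A flag of submodules with these quotients is the socle series exactly when $\soc_{i_k}(N/N^k)=0$ for all $k$. Build $N/N^{k-1}$ from $N/N^k$, for decreasing $k$. The new datum is a linear map to $\C^{\Phi(k)}$ from the cokernel of the map $\mathrm{out}$ of $N/N^k$ at $i_k$. Since $\mathrm{out}$ is injective, these data form a vector bundle of rank
\[
\Phi(k)\sum_{l>k}(\delta_{i_ki_l}-c_{i_ki_l})\Phi(l).
\]
The next socle condition is open. So $S(\Phi)$ is irreducible, and the ranks add up to $\dim G(\Phi)-q(\beta)$. Finally, $GL(\beta)\times^{G(\Phi)}S(\Phi)$ maps bijectively onto $\{N:\Phi_N=\Phi\}$ and has the dimension of $\Lambda(\beta)$.
\end{proof}

By (KS2), the general value of $\Phi_N$ on $\Lambda_b$ is the \textbf{string datum}
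\[
\Phi_b=\bigl(\varepsilon_{i_1}^*(b),\ \varepsilon^*_{i_2}(e_{i_1}^{*\max}b),\ \dots\bigr).
\]
We identify $b$ with $\Phi_b$. In these coordinates the crystal structure is explicit \cite{Ka93}, \cite[\S2.4]{NZ}. We have
\begin{equation}\label{eq:nz}
\varepsilon_i(b)=\max_{k:\,i_k=i}\sigma_k,\qquad\text{where }\ \sigma_k=\Phi_b(k)+\sum_{l>k}c_{i_ki_l}\Phi_b(l),
\end{equation}
and $f_i$ adds $1$ to the entry at the first $k$ attaining this maximum.

\subsection{Extremal weight crystals}

We recall some results of \cite{Ka94}, which are reviewed in \cite[\S\S2.2, 3.1]{Ka02}. Using Kashiwara's tensor product convention, put
\[
\widetilde B=\bigsqcup_\lambda\widetilde B_\lambda,\qquad \widetilde B_\lambda=B(\infty)\otimes t_\lambda\otimes B(-\infty).
\]
This is a normal crystal with an involution
\[
(b_1\otimes t_\lambda\otimes b_2)^*=b_1^*\otimes t_{-\lambda-\wt b_1-\wt b_2}\otimes b_2^*.
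\]
The starred operators commute with the ordinary ones. Hence $\varepsilon_i^*$ is constant on connected components of $\widetilde B$. Also, the reflection $S_i^*:\widetilde B_\lambda\to\widetilde B_{s_i\lambda}$, which reverses each starred $i$-string, is a crystal isomorphism.

Call $y\in\widetilde B_\lambda$ \textbf{$*$-extremal at $i$} if $\varepsilon_i^*(y)=\max(\lambda_i,0)$, that is, if $y$ is an end of its starred $i$-string. Call it \textbf{$*$-extremal along} a word $(j_1,\dots,j_r)$ if it is $*$-extremal at $j_1$ and $S_{j_1}^*y$ is $*$-extremal along $(j_2,\dots,j_r)$. The empty word imposes no condition. The crystal $B(\lambda)$ of the extremal weight module consists of the $y\in\widetilde B_\lambda$ which are $*$-extremal along every word.

For $b\in B(\infty)$, write $b_\lambda=b\otimes t_\lambda\otimes u_{-\infty}$, where $u_{-\infty}$ is the lowest element. We call such elements \textbf{one-sided}, and put
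\[
B^-(\lambda)=\{b\in B(\infty):b_\lambda\in B(\lambda)\},
\]
with the crystal structure restricted from $B(\lambda)$. This is the crystal of $U_q^-v_\lambda$ \cite{Ka05}. The tensor product rule gives
\begin{align}
\varphi_i(b_\lambda)&=\max(0,\varphi_i(b)+\lambda_i),\quad\text{and } f_i(b_\lambda)=(f_ib)_\lambda\text{ if this is positive},\label{eq:phi}\\
\varepsilon_i^*(b_\lambda)&=\max(\varepsilon_i^*(b),\lambda_i),\label{eq:eps}\\
S_i^*(b_\lambda)&=(f_i^{*a}b)_{s_i\lambda}\quad\text{if }\lambda_i=-a\le0\text{ and }\varepsilon_i^*(b)=0.\label{eq:S}
\end{align}
It also shows that the last factor of $f_i^{\max}(b_1\otimes t_\lambda\otimes b_2)$ is $f_i^{\max}b_2$. Therefore \emph{every element of $\widetilde B$ can be made one-sided by lowering operators.}

\begin{lemma}\label{lem:limit}
Put $\lambda^0=\lambda$ and $\lambda^k=\lambda^{k-1}+a_k\alpha_{i_k}$, where $a_k=\max(0,-\lambda^{k-1}_{i_k})$. Then $B(\lambda)$ is the direct limit of the $B^-(\lambda^k)$ along the maps $b\mapsto f_{i_k}^{*a_k}b$.
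\end{lemma}

\begin{proof}
Identify $B(\lambda^{k-1})$ with $B(\lambda^k)$ by $S_{i_k}^*$ if $a_k>0$, and by the identity otherwise. On one-sided elements this is the stated map, by \eqref{eq:S}. On all elements it equals $f_{i_k}^{*\max}$, so it replaces the last factor $b_2$ by $f_{i_k}^{*\max}b_2$. Each vertex recurs in $\bi$, so $b_2$ eventually becomes $u_{-\infty}$.
\end{proof}

\section{Extremal modules}

\subsection{Presentations}

Let $E(\xi,\eta)=\Hom_\Pi(T(\xi),T(\eta))$. By \eqref{eq:hom}, this is a product of at most countably many copies of $\C$. Its elements are matrices of formal series of paths, and composition is multiplication of series. We give it the Zariski topology, defined by polynomials in finitely many coordinates at a time.

A \textbf{module of weight $\lambda$} is a module $T$ isomorphic to $\ker p$ for some $p\in E(\xi,\eta)$ with $\xi_i-\eta_i=\lambda_i$ for all $i$. The weight is part of the data, but the \textbf{presentation} $p$ is not.

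The space $\soc_iT$ is the kernel of the matrix $\C^{\xi_i}\to\C^{\eta_i}$ induced by $p$ on socles. So $\dim\soc_iT\ge\max(\lambda_i,0)$, and we call $T$ \textbf{extremal at $i$} if equality holds. In that case the matrix has a nonzero maximal minor, and the corresponding block of $p$ is an automorphism of a power of $T(i)$. Its Schur complement is a presentation of $T$ with $\min(\xi_i,\eta_i)=0$ and with the other $\xi_j,\eta_j$ unchanged. We call this \textbf{cancellation} at $i$. Each coordinate of the new presentation is a regular function on the open set where the minor is nonzero.

\subsection{Reflections}

\begin{proposition}\label{prop:reflect}
There is a unique involution $s_i$ on isomorphism classes of weighted modules extremal at $i$, which changes the weight from $\lambda$ to $s_i\lambda$ and satisfies $s_iT=T/\soc_iT$ when $\lambda_i\ge0$. Locally on the space of presentations, a presentation of $s_iT$ can be chosen to depend continuously on a presentation of $T$.
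\end{proposition}

\begin{proof}
Put $a=|\lambda_i|$ and $U=\bigoplus_{j\ne i}T(j)^{\oplus-c_{ij}}$. Dualizing the start of the standard projective resolution of a simple module gives an exact sequence
\[
0\to S_i^a\to T(i)^a\xrightarrow{\ \partial\ }U^a\xrightarrow{\ \partial'\ }T(i)^a ,
\]
in which the entries of $\partial$ and $\partial'$ are arrows, up to sign. Paths between distinct vertices have positive length. So for $j\ne i$, every morphism $T(i)^a\to T(j)$ factors through $\partial$, and every morphism $T(j)\to T(i)^a$ factors through $\partial'$. We choose these factorizations linearly, degree by degree. Let $p$ be a presentation of $T$, cancelled at $i$.

Suppose that $\lambda_i\ge0$. Then $p=(g\partial,\ h):T(i)^a\oplus T(\xi')\to T(\eta)$, with $\xi'_i=\eta_i=0$. Put
\[
p'=\begin{pmatrix}\partial'&0\\ g&h\end{pmatrix}:U^a\oplus T(\xi')\to T(i)^a\oplus T(\eta).
\]
The map $(x,y)\mapsto(\partial x,y)$ identifies $T/\soc_iT$ with $\ker p'$.

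Suppose that $\lambda_i\le0$. Then $p=\binom{\partial'g}{h}:T(\xi)\to T(i)^a\oplus T(\eta')$, with $\xi_i=\eta'_i=0$. Put
\[
p'=\begin{pmatrix}-\partial&g\\0&h\end{pmatrix}:T(i)^a\oplus T(\xi)\to U^a\oplus T(\eta').
\]
The map $(x,y)\mapsto y$ identifies $\ker p'/\soc_i\ker p'$ with $T$.

In both cases $\ker p'$ has weight $s_i\lambda$ and is extremal at $i$, and $p'$ depends continuously on $p$.

It remains to show that, for $\lambda_i=a\ge0$, the module $T$ is determined by $a$ and $\overline T=T/\soc_iT$. Using a presentation with $\eta_i=0$, we get $\soc_i(T(\xi)/T)=0$, and hence $\Ext^1(S_i,T)=0$. Split $T_i=\overline T_i\oplus\C^a$. The only datum not visible in $\overline T$ is the component $\theta:\widetilde T_i\to\C^a$ of the map $\mathrm{in}$. It vanishes on the image of $\mathrm{out}$. Changing the splitting adds to $\theta$ an arbitrary map factoring through the map $\mathrm{in}$ of $\overline T$. So $T$ is determined by the induced map $\Ext^1(S_i,\overline T)\to\C^a$. The kernel of this map is $\Ext^1(S_i,T)=0$, and any two injections differ by an element of $GL_a$.
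\end{proof}

\begin{definition}\label{def:ext}
A weighted module $T$ is \textbf{extremal along} $(j_1,\dots,j_r)$ if it is extremal at $j_1$ and $s_{j_1}T$ is extremal along $(j_2,\dots,j_r)$. It is \textbf{extremal} if it is extremal along every word.
\end{definition}

By Proposition~\ref{prop:reflect} and induction, extremality along a given word is an open condition on $E(\xi,\eta)$. By the uniqueness statement, $s_i(T^{\oplus n})=(s_iT)^{\oplus n}$. So if $T$ is extremal of weight $\lambda$, then $T^{\oplus n}$ is extremal of weight $n\lambda$.

\begin{lemma}\label{lem:subs}
Let $T$ be extremal at $i$, with $\lambda_i=a\ge0$, and let $\varepsilon_i^*(b)=0$. Taking preimages is a bijection from the submodules of $s_iT$ lying in $\Lambda_b$ to the submodules of $T$ lying in $\Lambda_{f_i^{*a}b}$.
\end{lemma}

\begin{proof}
A submodule $N\subset T$ in $\Lambda_{f_i^{*a}b}$ has $\dim\soc_iN\ge a$, so it contains $\soc_iT$. Any submodule containing $\soc_iT$ has $\soc_iN=\soc_iT$, of dimension $a$. Now apply (KS2).
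\end{proof}

\section{Universal quiver Grassmannians}

\subsection{Components}

Let $\cG(\xi,\eta)\subset E(\xi,\eta)\times\Gr(T(\xi))$ be the space of all pairs $(p,N)$ with $N$ finite-dimensional and $p(N)=0$. Let $Z_b$ be its closed subset where $N\in\Lambda_b$. For each dimension vector, finitely many $Z_b$ cover the corresponding part of $\cG(\xi,\eta)$.

\begin{lemma}\label{lem:Z}
Suppose that $Z_b$ is nonempty. Then it is irreducible, and every nonempty $GL(\beta)$-stable open subset of $\Lambda_b$ defines a nonempty open subset of $Z_b$. Countably many nonempty open subsets of $Z_b$ have dense intersection.
\end{lemma}

\begin{proof}
Consider triples $(N,\iota,p)$, where $N\in\Lambda_b$, $\iota:N\to T(\xi)$ is an embedding, and $p\iota=0$. They map continuously onto $Z_b$. By \eqref{eq:hom}, the pairs $(N,\iota)$ form an open subset of the product of $\Lambda_b$ with a vector space. Again by \eqref{eq:hom}, the equation $p\iota=0$ imposes $\sum_i\eta_i\dim N_i$ independent linear conditions. These involve a fixed finite set of coordinates of $p$, since all the $\iota(N)$ lie in one finite-dimensional submodule. So the triples form the product of an irreducible variety dominating $\Lambda_b$ with an affine space having at most countably many coordinates. This proves the first two claims.

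For the last claim, pass to an affine chart. Its coordinate ring is a domain of countable dimension over $\C$, and remains so after inverting countably many nonzero elements. Since $\C$ is uncountable, such a ring has a $\C$-point.
\end{proof}

The space $\cG(\lambda)$ is a countable intersection of open subsets of $\cG(\lambda^+,\lambda^-)$. By Lemma~\ref{lem:Z}, each $Z_b\cap\cG(\lambda)$ is empty or dense in $Z_b$, and the nonempty ones are the irreducible components of $\cG(\lambda)$.

\begin{definition}\label{def:crystal}
For $Z\in\Irr\cG(\lambda)$ and $i\in I$, let $Z^\circ\subset Z$ be the open subset where both $\dim\tp_iN$ and $\dim\soc_i(\ker p/N)$ are minimal. For $(p,N)\in Z^\circ$, put
\[
\wt Z=\lambda-\dv N,\quad \varphi_i(Z)=\dim\soc_i(\ker p/N),\quad\varepsilon_i(Z)=\varphi_i(Z)-(\wt Z)_i.
\]
Let $f_iZ$ be the closure of
\[
\{(p,N'):N\subset N'\subset\ker p\text{ and }N'/N\cong S_i\text{ for some }(p,N)\in Z^\circ\},
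\]
or $0$ if this set is empty. Let $e_i$ be the partial inverse of $f_i$.
\end{definition}

The proof of Theorem~\ref{thm:main} will show that this defines a crystal.

\subsection{Comparing the two notions of extremality}

\begin{proposition}\label{prop:key}
Let $b\in B(\infty)$, let $\lambda$ be an integral weight, and let $\bj$ be a word. The following are equivalent.
\begin{itemize}
\item[(A)] The element $b_\lambda$ is $*$-extremal along $\bj$.
\item[(B)] Some $N\in\Lambda_b$ embeds in a module $T$ of weight $\lambda$ which is extremal along $\bj$.
\end{itemize}
\end{proposition}

We first show that lowering affects neither condition.

\begin{lemma}\label{lem:lower}
If $\varphi_k(b_\lambda)>0$, then each of (A) and (B) holds for $b$ if and only if it holds for $f_kb$.
\end{lemma}

\begin{proof}
For (A), this follows from \eqref{eq:phi} and the commutation of the two crystal structures on $\widetilde B$.

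Suppose that (B) holds for $b$, with $T=\ker p$ and $p\in E(\xi,\eta)$. By openness and Lemma~\ref{lem:Z}, we may assume that $\dim\tp_kN=\varepsilon_k(b)$. Then \eqref{eq:soc} and \eqref{eq:phi} give
\[
\dim\soc_k(T(\xi)/N)=\xi_k+\varphi_k(b)>\eta_k.
\]
Hence $\soc_k(T/N)\ne0$, and there is $N\subset N'\subset T$ with $N'/N\cong S_k$. The map $\mathrm{in}$ at $k$ has the same image in $N'$ as in $N$. So $N'\in\Lambda_{f_kb}$ by (KS1).

Conversely, let $N'$ witness (B) for $f_kb$. As before, we may assume that $\dim\tp_kN'=\varepsilon_k(b)+1$. By (KS1), the kernel of any surjection $N'\to S_k$ lies in $\Lambda_b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use induction on the length of $\bj$, for all $b$ and $\lambda$ at once. For the empty word both conditions hold: in (B), take $\xi$ large and $p=0$.

Let $\bj=(i,\bj')$. Each condition implies $\varepsilon_i^*(b)\le\max(\lambda_i,0)$, by \eqref{eq:eps} and (KS2) respectively. So we may assume that $b_\lambda$ is $*$-extremal at $i$.

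Choose a sequence of lowering operators which makes $S_i^*(b_\lambda)$ one-sided. Since $S_i^*$ is a crystal isomorphism, this sequence does not kill $b_\lambda$. It also preserves $*$-extremality at $i$. By Lemma~\ref{lem:lower}, we may apply it to $b$, and so assume that
\[
S_i^*(b_\lambda)=b'_{s_i\lambda}\quad\text{for some }b'\in B(\infty).
\]
By definition, (A) for $(b,\lambda,\bj)$ is equivalent to (A) for $(b',s_i\lambda,\bj')$.

Both $b_\lambda$ and $b'_{s_i\lambda}$ are $*$-extremal at $i$. Put $a=|\lambda_i|$, and apply \eqref{eq:eps} and \eqref{eq:S} to whichever of the two weights has $i$th coordinate $-a$. If $\lambda_i\le0$, we find $\varepsilon_i^*(b)=0$ and $b'=f_i^{*a}b$. If $\lambda_i\ge0$, we find $\varepsilon_i^*(b')=0$ and $b=f_i^{*a}b'$.

In either case, Lemma~\ref{lem:subs} applies. A module $T$ of weight $\lambda$, extremal at $i$, has a submodule in $\Lambda_b$ if and only if $s_iT$ has a submodule in $\Lambda_{b'}$. In particular, (B) for $(b,\lambda,\bj)$ implies (B) for $(b',s_i\lambda,\bj')$.

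For the converse, we need a witness for $(b',s_i\lambda,\bj')$ which is also extremal at $i$. Since $\varepsilon_i^*(b')\le\max((s_i\lambda)_i,0)$, some module of weight $s_i\lambda$ is extremal at $i$ and has a submodule in $\Lambda_{b'}$: take $p=0$, $\xi_i=\max((s_i\lambda)_i,0)$, and the other $\xi_j$ large. After adding identity summands to the presentations, this module and a given witness define points of the same $Z_{b'}$. As $Z_{b'}$ is irreducible, the two open conditions hold at a common point. Its kernel is $s_iT$ for some $T$, and $T$ witnesses (B) for $(b,\lambda,\bj)$. The induction is complete.
\end{proof}

\subsection{The crystal isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Z_b$ meets $\cG(\lambda)$, then $b\in B^-(\lambda)$ by Proposition~\ref{prop:key}.

Conversely, let $b\in B^-(\lambda)$ and fix a word $\bj$. Proposition~\ref{prop:key} gives witnesses for $\bj$ and for each one-letter word. After adding identity summands, they lie in one $Z_b\subset\cG(\xi,\eta)$. By irreducibility there is a common witness. It can be cancelled at every vertex, which gives a point of $Z_b\subset\cG(\lambda^+,\lambda^-)$ extremal along $\bj$. There are countably many words, so $Z_b$ meets $\cG(\lambda)$ by Lemma~\ref{lem:Z}.

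The general value of $\Phi_N$ on $Z=Z_b\cap\cG(\lambda)$ is $\Phi_b$. So $Z\mapsto\Phi_Z$ is a weight-preserving bijection onto $B^-(\lambda)$.

Next we compare the operators. Fix $N\in\Lambda_b$ in $T(\lambda^+)$ with minimal $\tp_i$. The space $\soc_i(\ker p/N)$ is the kernel of the map $\soc_i(T(\lambda^+)/N)\to\C^{\lambda^-_i}$ induced by $p$. By \eqref{eq:hom}, this can be any linear map. So \eqref{eq:soc} and \eqref{eq:phi} give $\varphi_i(Z)=\varphi_i(b_\lambda)$.

Suppose that this number is positive. As in Lemma~\ref{lem:lower}, the pairs $(p,N')$ of Definition~\ref{def:crystal} lie in the open part of $Z_{f_ib}$ where $\tp_iN'$ is minimal. Over that part, the submodules $N\subset N'$ with quotient $S_i$ form a projective bundle, and they all lie in $\Lambda_b$. The two minimality conditions cut out a nonempty open subset of this bundle. Its image in $Z_{f_ib}$ is open, so $f_iZ=Z_{f_ib}\cap\cG(\lambda)$.

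The statement about direct limits follows from Lemmas~\ref{lem:subs} and~\ref{lem:limit}.
\end{proof}

\begin{remark}\label{rem:all}
Taking $b$ to be the highest element shows that extremal modules of every weight exist. Moreover, $\Phi_N\in B^-(\lambda)$ for \emph{every} finite-dimensional submodule $N$ of such a module. Indeed, by Lemma~\ref{lem:strata}, $N$ lies in the component $\Lambda_b$ with $\Phi_b=\Phi_N$.
\end{remark}

\section{Heaps and the bijection}

\subsection{Minuscule heaps and reverse plane partitions}\label{sec:rpp}

An element $w$ with reduced word $s_{i_\ell}\cdots s_{i_1}$ is \textbf{$\lambda$-minuscule} \cite{St} if each reflection in turn subtracts one simple root from $\lambda$. That is,
\begin{equation}\label{eq:min}
\lambda_{i_k}-\sum_{l<k}c_{i_ki_l}=1\qquad(1\le k\le\ell).
\end{equation}
We take for $\bi$ a sequence beginning with $i_1,\dots,i_\ell$.

The \textbf{heap} $H$ is the set $\{1,\dots,\ell\}$, with the order generated by $l\prec k$ whenever $l<k$ and $c_{i_ki_l}\ne0$. The bead $k$ lies on the runner $i_k$. By \eqref{eq:min}, two beads on one runner are separated by a bead on an adjacent runner. So covering relations join adjacent runners.

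Linear extensions of $H$ correspond to words obtained by exchanging commuting letters, and all these words satisfy \eqref{eq:min}. Hence each order ideal $\phi$ is itself a $\lambda$-minuscule heap, and $\wt\phi:=\lambda-\beta_\phi$ lies in $W\lambda$. Comparing norms gives
\begin{equation}\label{eq:q}
q(\phi)=(\lambda,\beta_\phi).
\end{equation}

An element $\Phi\in\RPP(H,n)$ is the sum of the indicator functions of the ideals $\phi_1\subseteq\dots\subseteq\phi_n$, where $\phi_a=\{k:\Phi(k)>n-a\}$. Put $\wt\Phi=\sum_a\wt\phi_a$. The operators are given by the \textbf{signature rule}. For $a=1,\dots,n$ in turn, write $|(\wt\phi_a)_i|$ copies of the sign of $(\wt\phi_a)_i$, and then cancel pairs $-+$. The numbers of surviving plus and minus signs are $\varphi_i(\Phi)$ and $\varepsilon_i(\Phi)$. The operator $f_i$ adds a bead on runner $i$ to the ideal carrying the last surviving plus. It gives $0$ if there is no such plus or no such bead. The operator $e_i$ is its partial inverse. For dominant $\lambda$, this is the crystal of \cite{DEKM}.

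\subsection{Modules from heaps}

Let $V=\bigoplus_{k\in H}V_k$, where $V_k=\C^n$ is placed at the vertex $i_k$. Put $V^k=V_1\oplus\dots\oplus V_k$, and let $G$ be the group of graded automorphisms preserving this flag.

\begin{definition}
The variety $X(H,n)$ consists of the module structures on $V$ such that
\begin{enumerate}
\item each $V^k$ is a submodule, and
\item whenever $k$ covers $l$, some arrow has an invertible block $V_k\to V_l$.
\end{enumerate}
\end{definition}

The first condition says that arrows map $V_k$ into $\bigoplus_{l\prec k}V_l$. So it does not depend on the word, and each ideal $\phi$ spans a submodule $M_\phi$ of $M\in X(H,n)$. The group $G$ acts on $X(H,n)$. The module $\C H$ of \cite{DEKM}, whose arrows act by $\pm1$ along covering relations, is a point of $X(H,1)$.

\begin{lemma}\label{lem:shape}
Let $M\in X(H,n)$.
\begin{enumerate}
\item For all $k\in H$, we have $\soc_{i_k}(M/V^k)=0$ and $\tp_{i_k}V^{k-1}=0$. In particular, $M^k=V^k$.
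\item For every submodule $N\subset M$, we have $\Phi_N\in\RPP(H,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{leading term} of a vector at one vertex is its nonzero component on the highest possible bead. Suppose that $x$ covers $y$. Then $y$ is the highest bead on its runner below $x$, and all beads under $x$ on the runner of $x$ lie below $y$. So an arrow with invertible block $g:V_x\to V_y$ sends a vector with leading term $v\in V_x$ to a vector with leading term $gv\in V_y$.

If $x>k$ lies on runner $i_k$, we can choose such a $y$ with $k\prec y$. This shows that $\soc_{i_k}(M/V^k)=0$. The claim about tops is the same argument, applied to the dual module and the opposite poset.

It follows that $N^k=N\cap V^k$. So $\Phi_N(x)$ is the dimension of the space of leading terms of $N$ in $V_x$. The map $g$ embeds this space in the corresponding subspace of $V_y$, and so $\Phi_N(x)\le\Phi_N(y)$.
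\end{proof}

The kernels of the powers of the shift operator on runner $i$ are the spaces $(V^k)_i$. So our $\Phi_N$ agrees with the Jordan type array of \cite{DEKM}.

\begin{lemma}\label{lem:exists}
Let $T$ be extremal of weight $n\lambda$. If $n=1$, or if $\fg$ is simply-laced, then $T^\ell$ is isomorphic to a point of $X(H,n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:min} and induction, $\dim T^k/T^{k-1}=n$ and $T/T^k=s_{i_k}\cdots s_{i_1}T$. Identify $T^\ell$ with $V$ so that $T^k=V^k$.

Exchanging two consecutive commuting letters does not change the filtration induced on any $T_i$. So to check a covering relation, we may assume that it is $k\prec k+1$. The weight of the extremal module $T/T^{k-1}$ has coordinate $n(1+c_{i_ki_{k+1}})\le0$ at $i_{k+1}$. Hence it has no socle there, and the blocks $V_{k+1}\to V_k$ of the arrows have no common kernel. If $n=1$ or there is only one arrow, some block is invertible.
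\end{proof}

\subsection{From reverse plane partitions to components}

\begin{proposition}\label{prop:strata}
Let $\Phi\in\RPP(H,n)$ and $\beta=\sum_k\Phi(k)\alpha_{i_k}$. Then $\Phi\in B^-(n\lambda)$. The variety $X(H,n)$ is irreducible, and
\[
\cG_\Phi=\{(M,N)\in\cG(H,n):\Phi_N=\Phi\}
\]
is nonempty and irreducible, of dimension $\dim X(H,n)+(n\lambda,\beta)-q(\beta)$. The modules $N$ which occur in it are dense in the component of $\Lambda(\beta)$ labelled by $\Phi$.
\end{proposition}

\begin{proof}
Take an extremal module $T$ of weight $\lambda$, and put $M=T^\ell\in X(H,1)$. The submodule $\bigoplus_aM_{\phi_a}\subset M^{\oplus n}\subset T^{\oplus n}$ has array $\Phi$. So $\cG_\Phi$ is nonempty, and $\Phi\in B^-(n\lambda)$ by Remark~\ref{rem:all}.

Let $r_k$ be the number of $l\le k$ with $i_l=i_k$. The graded subspaces of $V$ whose spaces of leading terms have dimensions $\Phi(k)$ form one $G$-orbit $O$. We have
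\[
\dim O=\sum_{l\le k,\ i_l=i_k}\Phi(k)\bigl(n-\Phi(l)\bigr)=\sum_knr_k\Phi(k)-\dim G(\Phi).
\]
Fix $N\in O$ with $N=\bigoplus_k(N\cap V_k)$. Then $\cG_\Phi$ is a homogeneous bundle over $O$. Its fibre is the variety $R$ of those $M\in X(H,n)$ having $N$ as a submodule.

To construct $R$, start from a module structure on $N$ belonging to $S(\Phi)$. Then choose module structures on $V^1,V^2,\dots$ in turn, compatible with it. Before step $k$, impose the open condition $\tp_{i_k}V^{k-1}=0$. The datum at step $k$ is a linear map from $V_k$ to the kernel of the map $\mathrm{in}$ of $V^{k-1}$ at $i_k$. Since $\mathrm{in}$ is surjective, \eqref{eq:min} shows that this kernel has dimension
\[
d_k=n(r_k-\lambda_{i_k}).
\]
The map is prescribed on $N\cap V_k$ and arbitrary on a complement. So step $k$ is a vector bundle of rank $(n-\Phi(k))d_k$. By Lemma~\ref{lem:shape}, $R$ is an open subset of the final variety.

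Thus $R$ is irreducible and dominates $S(\Phi)$. The case $\Phi=0$ shows that $X(H,n)$ is irreducible of dimension $\sum_knd_k$. Using Lemma~\ref{lem:strata}, we find
\begin{align*}
\dim\cG_\Phi&=\dim O+\dim G(\Phi)-q(\beta)+\sum_k(n-\Phi(k))d_k\\
&=\dim X(H,n)+(n\lambda,\beta)-q(\beta).\qedhere
\end{align*}
\end{proof}

By Lemma~\ref{lem:shape}, the $\cG_\Phi$ partition $\cG(H,n)$. Those with the same $\beta$ have the same dimension. Hence their closures are exactly the irreducible components, and $Z\mapsto\Phi_Z$ is a bijection onto $\RPP(H,n)$.

Each component also determines a component of $\cG(n\lambda)$, namely the one with the same general submodule. We give $\Irr\cG(H,n)$ the crystal structure restricted from $\Irr\cG(n\lambda)$, just as the crystal in Theorem~\ref{thm:old} is restricted from $\Irr\Gr(T(n\lambda))$.

\begin{proof}[Proof of Theorem~\ref{thm:heap}]
By Theorem~\ref{thm:main}, it remains to show that the structure which $\RPP(H,n)$ inherits from $B^-(n\lambda)$ is given by the signature rule. Fix $i$ and $\Phi=\Phi_b$, and put
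\[
h(a)=\sum_{c\le a}(\wt\phi_c)_i\qquad(0\le a\le n).
\]
The number of surviving plus signs is $\max h$. The last of them belongs to $\phi_a$, where $a$ is the first point at which $h$ is maximal.

Let $x_1\prec\dots\prec x_r$ be the beads on runner $i$, and let $x_{r+1}$ be the first $k>\ell$ with $i_k=i$. Put $a_0=0$ and $a_s=n-\Phi(x_s)$, so that $a_{r+1}=n$. For $a_s<a\le a_{s+1}$, the ideals $\phi_a$ have the same beads on runner $i$, so $(\wt\phi_a)_i$ weakly increases. Thus $h$ is convex on each $[a_s,a_{s+1}]$, and its first maximum is at some $a_s$.

By \eqref{eq:min}, an ideal $\phi$ containing $x_s$ has
\[
(\wt\phi)_i=-1-\sum_{l\in\phi,\ l>x_s}c_{ii_l}.
\]
Each bead that contributes here lies above $x_s$. Summing over the $\phi_a$ with $a>a_s$ therefore gives $h(a_s)=h(n)+\sigma_{x_s}$. This also holds for $s=r+1$. By \eqref{eq:nz} and \eqref{eq:phi},
\[
\max h=\max\bigl(0,\ h(n)+\varepsilon_i(b)\bigr)=\varphi_i(b_{n\lambda}).
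\]

Suppose that this is positive, and let $s$ be least with $h(a_s)=\max h$. In $B^-(n\lambda)$, the operator $f_i$ adds $1$ to $\Phi(x_s)$. The signature rule acts on $\phi=\phi_{a_s}$, whose beads on runner $i$ are $x_1,\dots,x_{s-1}$. If $s=r+1$, both rules give $0$ in $\RPP(H,n)$. If $s\le r$, then
\[
0<(\wt\phi)_i=1+\sum_{l<x_s,\ l\notin\phi}c_{ii_l}.
\]
No term of the sum is positive, so $\phi$ contains every bead covered by $x_s$. Hence the signature rule adds $x_s$ to $\phi$, and the two rules agree.
\end{proof}

\begin{remark}
If $\fg$ is simply-laced, then $\RPP(H,n)$ consists of \emph{all} arrays in $B^-(n\lambda)$ supported on $H$. Indeed, such an array is $\Phi_N$ for some $N\subset T^\ell$ with $T$ extremal, and Lemmas~\ref{lem:exists} and~\ref{lem:shape} apply.
\end{remark}

\subsection{When one module suffices}\label{sec:single}

We use two known results. By Crawley-Boevey \cite[Lemma 1]{CB}, any $M,M'\in X(H,1)$ satisfy
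\begin{equation}\label{eq:cb}
\dim\Hom(M,M')+\dim\Hom(M',M)=2q(H)+\dim\Ext^1(M,M').
\end{equation}
By Crawley-Boevey--Schr\"oer \cite[Theorem 1.2]{CBS}, if components $C_1,\dots,C_n$ of module varieties have generically vanishing $\Ext^1$ between $C_a$ and $C_c$ for all $a\ne c$, then the direct sums of their points are dense in a component.

By Lemma~\ref{lem:shape}, isomorphism classes in $X(H,n)$ are $G$-orbits. Also, $X(H,n)$ is open in $S(\Phi)$ for the constant array $\Phi=n$ on $H$, so it has dimension $\dim G-n^2q(H)$. Hence
\begin{equation}\label{eq:dense}
M\in X(H,n)\text{ has a dense orbit}\iff\dim\End M=n^2q(H).
\end{equation}

\begin{lemma}\label{lem:hom}
For $M,M'\in X(H,1)$, there are ideals $K,J$ such that
\[
M/M_K\cong M'_J,\qquad\Hom(M,M')\cong\End(M'_J),\qquad q(J)=q(H)-q(K).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shape}, the leading terms of a submodule of $M$ occupy an ideal $\phi$, and then the submodule is $M_\phi$. So $M$ and $M'$ have finitely many submodules. A dense set of homomorphisms therefore has the same kernel $M_K$ and the same image $M'_J$. It follows that all homomorphisms kill $M_K$ and land in $M'_J$. The last claim follows from $\beta_J=\beta_H-\beta_K$ and \eqref{eq:q}.
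\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
For part 1, we first show by induction on $|H|$ that $X(H,1)$ is one orbit. If $M\not\cong M'$, then $K\ne\emptyset$ and $J\ne H$ in Lemma~\ref{lem:hom}. By induction and \eqref{eq:dense}, $\dim\Hom(M,M')=q(J)<q(H)$. The same bound holds for $\Hom(M',M)$, which contradicts \eqref{eq:cb}.

So $\dim\End\C H=q(H)$, and by \eqref{eq:dense} the orbit of $\C H^{\oplus n}$ is open in $X(H,n)$. Each $\cG_\Phi$ has a point over this orbit, by the proof of Proposition~\ref{prop:strata}. Over the orbit, $\cG_\Phi$ is a homogeneous bundle, and the stabilizer $\operatorname{Aut}(\C H^{\oplus n})$ is connected. So its fibre is irreducible of dimension $(n\lambda,\beta)-q(\beta)$. The closures of these fibres are therefore the components of $\Gr(\C H^{\oplus n})$. They have the same general submodules as the $\cG_\Phi$, and Theorem~\ref{thm:heap} applies.

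Suppose that $\pm\lambda$ lies in the Tits cone, and let $\mu$ be its dominant conjugate. For $\phi\ne\emptyset$, equation \eqref{eq:q} gives $q(\phi)=(\mu,\mu-u\mu)$ for some $u\in W$ with $u\mu\ne\mu$. Now $\mu-u\mu$ is a sum of simple roots, at least one of which pairs positively with $\mu$. So $q(\phi)>0$.

For part 2, take $n=2$ and let $\Phi$ be the indicator function of an ideal $\phi$. By \eqref{eq:q}, $\dim\cG_\Phi=\dim X(H,2)+q(\phi)$. So the condition is necessary.

Conversely, suppose that $q\ge0$ on ideals. The ideals $K,J$ of Lemma~\ref{lem:hom} are constant on a dense open set of pairs $(M,M')$. The map $X(H,1)\to X(J,1)$ sending $M'$ to $M'_J$ is dominant: choose a word beginning with $J$, and use the construction in Proposition~\ref{prop:strata} with $\Phi=0$. Fix a general $M$. Then $M'_J\cong M/M_K$ for general $M'$, so this module has a dense orbit in $X(J,1)$. By \eqref{eq:dense},
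\[
\dim\Hom(M,M')=q(J)\le q(H)
\]
for general pairs. Hence $\Ext^1(M,M')=0$ generically, by \eqref{eq:cb}.

By Lemma~\ref{lem:strata}, the modules in $X(H,1)$ are dense, up to isomorphism, in a component of $\Lambda(\beta_H)$. By \cite{CBS}, the sums $M_1\oplus\dots\oplus M_n$ of such modules are dense in a component of $\Lambda(n\beta_H)$. These sums lie in the irreducible variety $X(H,n)$, so a general point of $X(H,n)$ is isomorphic to one of them. It contains the submodule $\bigoplus_a(M_a)_{\phi_a}$, whose array is $\Phi$. So every $\cG_\Phi$ dominates $X(H,n)$.
\end{proof}

\begin{example}\label{ex:affine}
In type $\widehat A_2$, take $\lambda=\omega_1-\omega_0$ and $(i_1,\dots,i_6)=(1,2,0,1,2,0)$. The heap is a chain. In $\C H$, the arrows $0\to2\to1\to0$ move each bead to the one below it, and the other arrows act by zero. There are two reverse plane partitions of height $2$ with $\beta=2\delta$, namely $(1,1,1,1,1,1)$ and $(2,2,2,0,0,0)$.

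Submodules of $\C H^{\oplus2}$ of this dimension vector correspond to $t$-stable planes in $(\C[t]/t^2)^2$. These form an irreducible surface, in which the second array occurs only at the point $\ker t$. So Theorem~\ref{thm:old} fails for this heap.
\end{example}

\begin{example}\label{ex:wild}
Take $I=\{1,2\}$, $c_{12}=-3$, $\lambda=\omega_1-2\omega_2$ and $w=s_2s_1$. Then $q(H)=-1$. A point of $X(H,2)$ is a triple of $2\times2$ matrices, at least one of them invertible. The array $(1,1)$ occurs only when all three send some line into a common line, and this fails for a general triple. So a general module does not see every component.
\end{example}

\section{Symmetrizable types via folding}

Let $\bar\fg$ be any symmetrizable Kac--Moody algebra. By \cite[Proposition 14.1.2]{Lu93}, it comes from a symmetric $\fg$ with a diagram automorphism $\tau$ having no edges inside an orbit. Its vertices are the orbits $A\subset I$, and $\bar c_{AA'}=\sum_{j\in A'}c_{ij}$ for $i\in A$. Choose a $\tau$-stable orientation, so that $\tau$ acts on $\Pi$. For dominant weights, Savage \cite{Sav05} realized the crystals of $\bar\fg$ on $\tau$-stable components, with operators $f_A=\prod_{i\in A}f_i$. We use the same operators.

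Lift a weight $\bar\lambda$ to a weight $\lambda$ with $\lambda_i=\bar\lambda_A$ for $i\in A$. \textbf{Unfold} a word of orbits by replacing each orbit with a block listing its elements in any order. Define $\bar\cG(\lambda)$ like $\cG(\lambda)$, but require extremality only along unfolded words.

\begin{theorem}\label{thm:fold}
For every integral weight $\bar\lambda$, the $\tau$-stable components of $\bar\cG(\lambda)$ form the $\bar\fg$-crystal $B^-(\bar\lambda)$, and $B(\bar\lambda)$ is again a direct limit of such crystals. Let $\bar w$ be $\bar\lambda$-minuscule with heap $\bar H$, and let $H$ be the heap of its unfolding. Then $Z\mapsto\Phi_Z$ is a crystal isomorphism from the $\tau$-stable components of $\cG(H,n)$ to $\RPP(\bar H,n)$.
\end{theorem}

\begin{proof}
We first recall the folding of $B(\infty)$, following \cite{Ka96}. Take $\bi$ to be unfolded. By \eqref{eq:nz}, the operators $f_A$ preserve the arrays which are constant on blocks, and act on them by the rule \eqref{eq:nz} for $\bar\fg$. By induction on weight, the $f_A$ generate all $\tau$-fixed elements from the highest one. So $B(\infty)^\tau$ is the crystal $B(\infty)$ of $\bar\fg$, compatibly with string data for every unfolded $\bi$. Taking $\bi$ to begin with $A$ shows that $f_A^*=\prod_{i\in A}f_i^*$. Hence the identification commutes with $*$.

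The tensor product rule now identifies $\widetilde B_{\bar\lambda}$ with the $\tau$-fixed part of $\widetilde B_\lambda$. Under this identification, $\varepsilon_A^*=\varepsilon_i^*$ for $i\in A$, and $S_A^*=\prod_{i\in A}S_i^*$. So $B^-(\bar\lambda)$ consists of the $\tau$-fixed $b$ for which $b_\lambda$ is $*$-extremal along all unfolded words.

Proposition~\ref{prop:key} treats one word at a time, and every one-letter word begins an unfolded word. So the proof of Theorem~\ref{thm:main} applies to $\bar\cG(\lambda)$. Since $\tau Z_b=Z_{\tau b}$, the first claim follows. The proof of Lemma~\ref{lem:limit} is valid for $\bar\fg$, and gives the direct limit.

Finally, the unfolded word for $\bar w$ satisfies \eqref{eq:min}, and $\tau$ acts on $H$ with quotient $\bar H$. The $\tau$-invariant elements of $\RPP(H,n)$ are exactly those pulled back from $\RPP(\bar H,n)$. Their signature at each $i\in A$ is the signature at $A$. The last claim now follows from Theorem~\ref{thm:heap}.
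\end{proof}

\begin{thebibliography}{DEKM}
\small
\bibitem[BK]{BK} P.~Baumann and J.~Kamnitzer, Preprojective algebras and MV polytopes, \emph{Represent. Theory} 16 (2012).
\bibitem[BN]{BN} J.~Beck and H.~Nakajima, Crystal bases and two-sided cells of quantum affine algebras, \emph{Duke Math. J.} 123 (2004).
\bibitem[BEH]{BEH} D.~Brown, B.~Elek and I.~Halacheva, Cacti, toggles, and reverse plane partitions, arXiv:2412.02614.
\bibitem[CB]{CB} W.~Crawley-Boevey, On the exceptional fibres of Kleinian singularities, \emph{Amer. J. Math.} 122 (2000).
\bibitem[CBS]{CBS} W.~Crawley-Boevey and J.~Schr\"oer, Irreducible components of varieties of modules, \emph{J. Reine Angew. Math.} 553 (2002).
\bibitem[DF]{DF} H.~Derksen and J.~Fei, General presentations of algebras, \emph{Adv. Math.} 278 (2015).
\bibitem[DEKM]{DEKM} A.~Dranowski, B.~Elek, J.~Kamnitzer and C.~Morton-Ferguson, Heaps, crystals, and preprojective algebra modules, arXiv:2202.02490.
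\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, Kac--Moody groups and cluster algebras, \emph{Adv. Math.} 228 (2011).
\bibitem[INS]{INS} M.~Ishii, S.~Naito and D.~Sagaki, Semi-infinite Lakshmibai--Seshadri path model for level-zero extremal weight modules over quantum affine algebras, arXiv:1402.3884.
\bibitem[JS]{JS} I.-S.~Jang and T.~Scrimshaw, Special Kirillov--Reshetikhin crystals, arXiv:2608.27949.
\bibitem[KT]{KT} S.~N.~Karp and H.~Thomas, $q$-Whittaker functions, finite fields, and Jordan forms, arXiv:2207.12590.
\bibitem[Ka93]{Ka93} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} 71 (1993).
\bibitem[Ka94]{Ka94} M.~Kashiwara, Crystal bases of modified quantized enveloping algebra, \emph{Duke Math. J.} 73 (1994).
\bibitem[Ka96]{Ka96} M.~Kashiwara, Similarity of crystal bases, \emph{Contemp. Math.} 194 (1996).
\bibitem[Ka02]{Ka02} M.~Kashiwara, On level-zero representations of quantized affine algebras, \emph{Duke Math. J.} 112 (2002).
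\bibitem[Ka05]{Ka05} M.~Kashiwara, Level zero fundamental representations over quantized affine algebras and Demazure modules, \emph{Publ. RIMS} 41 (2005).
\bibitem[KS]{KS} M.~Kashiwara and Y.~Saito, Geometric construction of crystal bases, \emph{Duke Math. J.} 89 (1997).
\bibitem[Lee]{Lee} S.-H.~Lee, The crystal of the categorified quantum group, arXiv:2609.30073.
\bibitem[Lu91]{Lu91} G.~Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, \emph{J. Amer. Math. Soc.} 4 (1991).
\bibitem[Lu93]{Lu93} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem[Nak]{Nak} H.~Nakajima, Extremal weight modules of quantum affine algebras, \emph{Adv. Stud. Pure Math.} 40 (2004).
\bibitem[NZ]{NZ} T.~Nakashima and A.~Zelevinsky, Polyhedral realizations of crystal bases for quantized Kac--Moody algebras, \emph{Adv. Math.} 131 (1997).
\bibitem[Sai]{Sai} Y.~Saito, Crystal bases and quiver varieties, \emph{Math. Ann.} 324 (2002).
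\bibitem[SamT]{SamT} S.~V.~Sam and P.~Tingley, Combinatorial realizations of crystals via torus actions on quiver varieties, arXiv:1205.5847.
\bibitem[Sav05]{Sav05} A.~Savage, A geometric construction of crystal graphs using quiver varieties: extension to the non-simply laced case, \emph{Contemp. Math.} 392 (2005).
\bibitem[Sav06]{Sav06} A.~Savage, Quiver varieties and Demazure modules, \emph{Math. Ann.} 335 (2006).
\bibitem[ST]{ST} A.~Savage and P.~Tingley, Quiver grassmannians, quiver varieties and the preprojective algebra, \emph{Pacific J. Math.} 251 (2011).
\bibitem[Sch]{Sch} A.~Schofield, General representations of quivers, \emph{Proc. London Math. Soc.} 65 (1992).
\bibitem[St]{St} J.~R.~Stembridge, Minuscule elements of Weyl groups, \emph{J. Algebra} 235 (2001).
\end{thebibliography}

\end{document}
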